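\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\Sy}{{\cal S}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{On the Relation between String Theory and Multidimensional
Cosmology to All Orders in $\alpha'$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that, up to local field redefinitions, the tree-level string
action for the metric, two-form and dilaton is, to every order in $\alpha'$,
the limit $d_1\to\infty$ of a multidimensional model with $d_1$ internal
dimensions and no dilaton. The only dynamical input from string theory is
T-duality on a circle. More generally, a necessary and sufficient condition
is found for a higher-derivative dilaton action to be such a limit. If the
internal metric has split signature, no limit is needed: $2k+2$ internal
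dimensions reproduce the action exactly through order $\alpha'^k$.
\end{abstract}

\section{Introduction}

The massless fields of a closed string are governed at tree level by an
effective action which is an infinite series in the slope $\alpha'$. The
higher terms of this series distinguish string theory from ordinary
scalar-tensor gravity, and they matter at the large curvatures of the early
universe.

A scalar similar to the dilaton appears in multidimensional cosmological
models (MCM) with the metric
\begin{equation}\label{1.1}
G=g+e^{-4\Phi(x)/d_1}\gamma
\end{equation}
on $M_0\times M_1$, where $(M_0,g)$ has dimension $D_0$ and $(M_1,\gamma)$
has dimension $d_1$. Zhuk \cite{Z} showed that the reduced Einstein action
tends to the two-derivative string action as $d_1\to\infty$. For $D_0=2$ this
limit underlies the relation between large-$D$ black holes and the string
black hole \cite{EGT}, and it is also familiar in geometry \cite{Case}.
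Beyond two derivatives, reductions of particular curvature terms are known
(see e.g.\ \cite{CGK}). Ying \cite{Y} reduced the string action, with its own
dilaton, on a sphere of large dimension to $D_0=2$. This was done covariantly
at order $\alpha'$, and at higher orders for fields depending on one
coordinate, using the classification \cite{HZ}.

Here we show that Zhuk's relation holds for the whole series in $\alpha'$, for
any $D_0$, for arbitrary inhomogeneous fields, and in the presence of the
two-form. The MCM has no dilaton of its own, so all dilaton couplings come from
the internal volume. We also determine exactly which dilaton actions arise in
this way, and we replace the limit by a finite-dimensional construction at each
order in $\alpha'$.

The main step is to remove from the $\alpha'$ corrections both the derivatives
of the dilaton and all self-contracted tensors, such as the Ricci tensor. The
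existence of a scheme without higher dilaton terms was argued long ago from the
$\sigma$-model \cite{HT}; see also \cite{Ba}. That property alone is not enough
here, because Ricci terms regenerate the dilaton in the limit. Indeed, at order
$\alpha'^2$ it can be achieved for any action \cite{GR}. The stronger form is
known from explicit calculations at order $\alpha'$ \cite{MT}, at order
$\alpha'^2$ \cite{GG} and, for type II strings, at order $\alpha'^3$ \cite{G}.
David and Liu \cite{DL} noticed, in reductions to one dimension, that dilaton
couplings give terms linear in the moduli and are therefore strongly
constrained by T-duality. Our proof starts from the same observation. We know
of no earlier proof of the stronger form to all orders.

\section{String effective action}

We consider the action
\begin{equation}\label{2.1}
S=\frac1{2\kappa_0^2}\int d^{D_0}x\sqrt{|g|}\,e^{-2\Phi}
\Big(L_0+\sum_{k\ge1}\alpha'^kL_k\Big),
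\end{equation}
$$
L_0=R+4(\nabla\Phi)^2-\tfrac1{12}H^2+C,\qquad H=dB,
$$
as a formal series in $\alpha'$. The central charge deficit $C$ is either zero
or a free parameter independent of $D_0$.

The tensors $\nabla^lR_{\mu\nu\rho\sigma}$, $\nabla^lH_{\mu\nu\rho}$ and
$\nabla^{l+1}\Phi$, $l\ge0$, will be called \emph{factors}. A \emph{local}
tensor is a linear combination of metric contractions of products of factors,
with coefficients polynomial in $C$. The \emph{weight} of a monomial is its
number of derivatives and its \emph{order} is its number of factors; in both
counts each power of $C$ adds two. The order never exceeds the weight. We write
$O_r$ for any combination of monomials of order at least $r$. A monomial is
\emph{loop-free} if no two indices of the same factor are contracted. It is
\emph{pure} if it is loop-free and has no dilaton factor.

Each $L_k$ is a local scalar of weight $2k+2$. This covers the bosonic string
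and the NS-NS sector of type II strings. Two actions are \emph{equivalent} if
they differ by a total derivative and by a redefinition which adds to $g$, $B$,
$\Phi$ local tensors of weight $2k$ at order $\alpha'^k$, $k\ge1$.
Redefinitions can produce traces of the metric, so we allow all coefficients to
be polynomials in $D_0$.

Let us put the theory on a circle:
\begin{equation}\label{2.2}
ds^2=g_{\mu\nu}dx^\mu dx^\nu+e^{2\sigma}dy^2,\qquad \Phi=\phi+\sigma/2,
\end{equation}
where nothing depends on $y$ and $B$ has no $y$ component. The result is an
action $S[\chi,\sigma]$ for $\chi=(g,B,\phi)$ and $\sigma$. Its measure is
$\sqrt{|g|}e^{-2\phi}$, and $\sigma$ enters only through derivatives. We shall
use the following condition.

\begin{quote}
(T) For every sufficiently large $D_0$ there is a series
$b=\sum_{k\ge1}\alpha'^kb_k(\chi)$ of local scalars of weights $2k$ such that
$\sigma=b$ is a consistent truncation: each formal solution of
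$S[\chi,b(\chi)]$ solves the equations of $S[\chi,\sigma]$.
\end{quote}

A covariant redefinition preserves the form (\ref{2.2}) and turns $\sigma=b$
into a relation of the same kind. Hence (T) depends only on the equivalence
class.

The string action satisfies (T) because of T-duality, which holds at tree level
to all orders in $\alpha'$ \cite{Sen}. We take this as input in its usual form
\cite{KM}, with the dimension left arbitrary: $S[\chi,\sigma]$ is invariant
under an involution
$$
\chi'=\chi+O(\alpha'),\qquad \sigma'=-\sigma+O(\alpha'),
$$
whose corrections are local in $\chi$ and $\nabla\sigma$. In the variables
$\bar\chi=(\chi+\chi')/2$ and $\bar\sigma=(\sigma-\sigma')/2$ the action is even
in $\bar\sigma$. So $\bar\sigma=0$ is a consistent truncation, and solving this
equation by iteration gives $\sigma=b(\chi)$.

In the rest of this section we prove that \emph{an action satisfying (T) is
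equivalent to one in which all $L_k$, $k\ge1$, are pure}. At each weight we
work in a dimension large compared with that weight. By Weyl's theorems on
orthogonal invariants \cite{ABP}, identities between contractions found there
hold in every dimension.

\paragraph{Local tensors on shell.}
Put $\D_\mu=\nabla_\mu-2\nabla_\mu\Phi$ and $\Delta=\D^\mu\nabla_\mu$. The field
equations of $L_0$ are equivalent to
\begin{equation}\label{2.3}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi
=\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma},\qquad
\D^\rho H_{\rho\mu\nu}=0,\qquad \Delta\Phi=J,
\end{equation}
where $J=-H^2/12-C/2=O_2$. We write $X\approx Y$ if $X-Y$ is a local
combination of these equations and their derivatives. If $X\approx\D_\mu U^\mu$,
a term $\alpha'^kX$ can be removed from the action by a redefinition which
otherwise changes only higher powers of $\alpha'$. We need four facts.

\medskip\noindent
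(a) \emph{Every $X=O_r$ is $\approx$ to a loop-free $O_r$.}

Modulo $O_{r+1}$ covariant derivatives commute. The Bianchi identities then
express a self-contracted factor through derivatives of $R_{\mu\nu}$,
$\nabla^\rho H_{\rho\mu\nu}$ or $\Box\Phi$. By (\ref{2.3}) the last two are
$\approx O_2$. The first becomes a dilaton factor up to $O_2$, and that factor
is $\approx O_2$ if it is still self-contracted. Thus $X$ is loop-free up to
$O_{r+1}$. We repeat this until the order exceeds the weight.

\medskip
Next we use the familiar description of local operators by polynomials in
momenta and polarizations (cf.\ \cite{BBH}). With $g=\eta+h$, the linearized
equations (\ref{2.3}) have the graviton, two-form and dilaton waves
\begin{equation}\label{2.4}
h=e_i\otimes e_i\,E_i;\qquad B=e_i\wedge e_i'\,E_i;\qquad
\Phi=E_i,\quad h=4u_i\otimes u_i\,E_i,
\end{equation}
where $E_i=\exp(p_i\cdot x)$. The complex vectors $p_i,e_i,e_i'$ with the same
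label $i$ are null and mutually orthogonal. Each $u_i$ is a unit vector
orthogonal to all the other vectors. In large dimension the \emph{cross
products}, that is the scalar products of momenta and polarizations with
different labels, are independent variables.

Let $X=O_r$. Insert $\epsilon$ times a sum of $n$ waves, put $C=c\epsilon^2$,
and take at $x=0$ the part of the $\epsilon^r$ term which is multilinear in the
waves. Free indices are projected orthogonally to the $u_i$. The collection of
these polynomials, for all $n$ and all types of waves, is the \emph{symbol}
$[X]_r$. The $u_i$ drop out of a loop-free monomial, so it contributes only when
the types of the waves match the types of its factors. Taking a divergence
contracts the symbol with $P=\sum p_i$.

\medskip\noindent
(b) \emph{For $X=O_r$ we have $[X]_r=0$ if and only if $X\approx O_{r+1}$.}

Any polynomial solution of the linearized equations is the first term of a
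formal solution in powers of $\epsilon$. This is ordinary perturbation theory:
the sources at each order are conserved by gauge invariance, and in harmonic
gauge one solves only wave and Poisson equations with polynomial sources. The
same construction gives solutions of any action (\ref{2.1}) as double series in
$\epsilon$ and $\alpha'$. If $X\approx O_{r+1}$, it follows that the
$\epsilon^r$ term of $X$ vanishes on all polynomial linearized solutions. These
include the Taylor polynomials of (\ref{2.4}), so $[X]_r=0$.

For the converse we may take $X$ loop-free. Its multilinear part on arbitrary
off-shell plane waves involves only cross products, and is therefore the same
polynomial as its symbol. If the symbol is zero, the $\epsilon^r$ term of $X$
vanishes for all fields. In normal coordinates $X$ is then an equivariant
polynomial of order greater than $r$ in $C$ and the Taylor coefficients of $h$,
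$H$ and $d\Phi$. These coefficients are polynomials in the factors without
constant term, so $X=O_{r+1}$ by invariant theory \cite{ABP}.

Iterating this argument, we also see that $X\approx0$ whenever $X$ vanishes on a
family of formal solutions of (\ref{2.3}) with arbitrary linearized parts.

\medskip\noindent
(c) \emph{If $f$ is a local scalar and $\Delta f\approx O_r$, then
$f\approx{\rm const}+O_r$.}

Take $f$ loop-free, drop its constant term, and suppose $f=O_s$ with $s<r$.
Every monomial of $f$ has $n\ge2$ factors, so
$P^2=2\sum_{i<j}p_i\cdot p_j$ is a nonzero polynomial. From
$0=[\Delta f]_s=P^2[f]_s$ we get $[f]_s=0$. By (b) we can raise $s$ and repeat.

\medskip\noindent
(d) \emph{If $W^\mu=O_r$ has weight $2k+1\ge3$ and $\D_\mu W^\mu\approx0$, then}
\begin{equation}\label{2.5}
W^\mu\approx\D_\nu A^{\mu\nu}+O_{r+1},\qquad A^{\mu\nu}=-A^{\nu\mu}=O_r .
\end{equation}

Take $W$ loop-free. We have $P\cdot[W]_r=0$. It is shown in the Appendix that
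the parts of $[W]_r$ with $n\ge2$ are then the symbol of some
$\D_\nu A^{\mu\nu}$. By (b) this gives (\ref{2.5}) unless there is a part with
$n=1$. Such a part comes from $aC^k\nabla^\mu\Phi$ and requires $r=2k+1$. In
that case $A$ and $O_{r+1}$ vanish, since their order exceeds their weight.
Then $0\approx\D_\mu W^\mu\approx aC^kJ$, so $a=0$.

\paragraph{Terms linear in $\sigma$.}
From now on $\D$, $\Delta$ and $\approx$ refer to the fields $\chi$. On the
ansatz (\ref{2.2}),
\begin{equation}\label{2.6}
L_0\to L_0(\chi)-(\nabla\sigma)^2-2\Delta\sigma ,
\end{equation}
and the last term is a total derivative.

The slices $y={\rm const}$ are totally geodesic. So the components of a factor
with no $y$ index are those computed on a slice from $g$, $H$ and
$\phi+\sigma/2$. Orthonormal components with a $y$ index vanish for constant
$\sigma$. In a loop-free monomial a contracted $y$ index belongs to two
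different factors, and its contribution is at least quadratic in $\sigma$. Hence
the term linear in $\sigma$ in a loop-free scalar $L$ is one half of
\begin{equation}\label{2.7}
\frac d{dt}L(g,H,\phi+t\sigma)\Big|_{t=0}
=j^\mu\nabla_\mu\sigma+\D_\mu Z^\mu(\sigma).
\end{equation}
Here we have integrated by parts until one derivative is left on $\sigma$, so
$Z$ contains only derivatives of $\sigma$. Pure terms do not contribute. If the
non-pure part $L^+$ of $L$ is $O_m$, then $j=O_{m-1}$ and $Z(\phi)=O_m$.

\paragraph{Removal of the dilaton.}
Suppose that $L_1,\dots,L_{k-1}$ are pure. By (a) we can make $L_k$ loop-free.
Let its non-pure part be $L^+=O_m$. By (\ref{2.6}) and (\ref{2.7}) the equation
for $\sigma$ reads
\begin{equation}\label{2.8}
2\Delta\sigma+\alpha'Y-\tfrac12\alpha'^k\D_\mu j^\mu=O(\alpha'^{k+1}),
\end{equation}
where every term of $Y$ contains a derivative of $\sigma$. By (T) it holds with
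$\sigma=b$ on the formal solutions of the truncated action.

Suppose that on these solutions $b={\rm const}+\alpha'^lf+\cdots$, where $f$ and
all higher coefficients are local scalars. This is true for $l=1$. If $l<k$, the
$\alpha'^l$ term of (\ref{2.8}) gives $\Delta f\approx0$, and
$f\approx{\rm const}$ by (c). The equations of the truncated action differ from
(\ref{2.3}) by local terms of order $\alpha'$. So on its solutions
$f-{\rm const}$ equals $\alpha'$ times a series of local scalars, and we can
increase $l$ by one. When $l=k$, equation (\ref{2.8}) gives
\begin{equation}\label{2.9}
\D_\mu j^\mu\approx4\Delta f .
\end{equation}

The left side is $O_{m-1}$, so by (c) we may take $f=O_{m-1}$. Applying (d) to
$j-4\nabla f$ we find
$$
j^\mu\approx4\nabla^\mu f+\D_\nu A^{\mu\nu}+O_m,\qquad A=O_{m-1}.
$$
Now put $\sigma=\phi$ in the identity (\ref{2.7}). Its left side becomes $NL^+$,
where $N$ multiplies each monomial by its number of dilaton factors. Using
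$\Delta\phi\approx J$ we obtain
\begin{equation}\label{2.10}
NL^+\approx\D_\mu U^\mu-4fJ+O_{m+1},
\end{equation}
$$
U^\mu=Z^\mu(\phi)+4f\nabla^\mu\phi+A^{\nu\mu}\nabla_\nu\phi=O_m .
$$
Since $fJ=O_{m+1}$, on any set of waves containing $n_\Phi$ dilaton waves we have
$n_\Phi[L^+]_m=P\cdot[U]_m$.

Make $U$ loop-free, discard its pure monomials, and divide each remaining
monomial by its number of dilaton factors. The resulting vector $\tilde U$
satisfies $[L^+-\D_\mu\tilde U^\mu]_m=0$. By (b),
\begin{equation}\label{2.11}
L^+\approx\D_\mu\tilde U^\mu+O_{m+1}.
\end{equation}
The existence of such a $\tilde U$ is a linear condition on $[L^+]_m$ which does
not refer to the dimension. It holds for all large $D_0$, and hence for the
coefficient of each power of $D_0$ in $L^+$. So all terms in (\ref{2.11}) can be
chosen polynomial in $D_0$, and the identity is valid in every dimension,
including $10$ and $26$.

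By (\ref{2.11}) and (a), a redefinition of order $\alpha'^k$ makes $L_k$
loop-free with non-pure part $O_{m+1}$. Condition (T) is preserved, so the step
can be repeated. Once $m$ exceeds the weight $2k+2$, the scalar $L_k$ is pure.
Induction on $k$ completes the proof.

\section{Multidimensional cosmological effective action}

We now take the action
\begin{equation}\label{3.1}
S_c=\frac1{2\kappa^2}\int_{M_0\times M_1}\sqrt{|G|}
\Big(R[G]-\tfrac1{12}H^2-2\Lambda+\sum_{k\ge1}\alpha'^kF_k[G,H]\Big).
\end{equation}
The $F_k$ are local scalars of weight $2k+2$ which contain no dilaton and whose
coefficients do not depend on $d_1$. The form $H$ is pulled back from $M_0$, and
$\kappa_0^2=\kappa^2/{\rm Vol}(M_1,\gamma)$ is held fixed. It is useful to
extend (\ref{1.1}) to
\begin{equation}\label{3.2}
G=g+\gamma\big(e^{-2\Phi K}\,\cdot\,,e^{-2\Phi K}\,\cdot\,\big),\qquad \tr K=1,
\end{equation}
where $K$ is a constant matrix, symmetric with respect to $\gamma$. Then
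$\sqrt{|G|}=\sqrt{|g|}\sqrt{|\gamma|}\,e^{-2\Phi}$. We put $\pi_l=\tr K^l$ and
treat two cases together:

\begin{itemize}
\item[(I)] $M_1$ has constant curvature with fixed scalar curvature $R_1$, and
$K$ is $1/d_1$ times the identity. This is the metric (\ref{1.1}).
\item[(II)] $M_1$ is a flat torus of any signature, so $R_1=0$, and $K$ is
arbitrary.
\end{itemize}

Let $e_a$ be the image of a $\gamma$-orthonormal frame under $e^{2\Phi K}$. For
a vector field $X$ on $M_0$,
\begin{equation}\label{3.3}
\nabla_Xe_a=0,\qquad \nabla_{e_a}X=-2(X\Phi)Ke_a,\qquad
\nabla_{e_a}e_b=2K_{ab}\nabla\Phi+\cdots,
\end{equation}
where the dots stand for the connection of $M_1$, which annihilates $K$. The
curvature components with internal indices are
\begin{align}
R_{\mu a\nu b}&=2K_{ab}\nabla_\mu\nabla_\nu\Phi
-4(K^2)_{ab}\nabla_\mu\Phi\nabla_\nu\Phi,\nonumber\\
R_{abcd}&=\big(\rho-4(\nabla\Phi)^2\big)(K_{ac}K_{bd}-K_{ad}K_{bc}),
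\label{3.4}
\end{align}
and those related to them by symmetry. Here
$\rho=d_1R_1e^{4\Phi/d_1}/(d_1-1)$ in case (I) and $\rho=0$ in case (II). After
an integration by parts, the two-derivative part of (\ref{3.1}) gives the
Lagrangian
\begin{equation}\label{3.5}
R+4(1-\pi_2)(\nabla\Phi)^2-\tfrac1{12}H^2+R_1e^{4\Phi/d_1}-2\Lambda .
\end{equation}
Its Brans-Dicke parameter is $\omega=\pi_2-1$. In case (I) with $H=0$ this is
the result of \cite{Z}.

For the higher terms, note that the components of $\nabla^lR[G]$ and $\nabla^lH$
without internal indices are those computed on $M_0$. Every other component is a
sum of terms
\begin{equation}\label{3.6}
T_{\mu\nu\ldots}\,(K^{l_1})_{a_1b_1}\cdots(K^{l_s})_{a_sb_s},\qquad l_i\ge1,
\end{equation}
where $T$ is built from the factors on $M_0$ and from $\rho$ and its
derivatives, with coefficients independent of $K$ and $d_1$. Indeed, this holds
for $H$ and for (\ref{3.4}). By (\ref{3.3}), a derivative along $M_0$ acts only
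on $T$. A derivative along $e_a$ either replaces an external index by an
internal one $b$ and supplies $K_{ab}\nabla\Phi$, or replaces an internal index
by an external one and multiplies one of the matrices by $K\nabla\Phi$. Both
operations preserve the form (\ref{3.6}).

In a complete contraction the matrices in (\ref{3.6}) close into cycles, and
each cycle gives a trace $\pi_l$. A cycle consisting of a single matrix
contracts two indices of the same factor. This cannot happen in a pure scalar,
where every cycle therefore has $l\ge2$. Thus for pure $L_k$
\begin{equation}\label{3.7}
L_k[G,H]=L_k[g,H]+\text{terms containing some }\pi_l,\ l\ge2 .
\end{equation}
In case (II) each $K$ is accompanied by a derivative of $\Phi$, so only
$l\le2k+2$ occurs. For example, in that case (\ref{3.4}) gives
\begin{align*}
{\rm Riem}[G]^2={}&{\rm Riem}[g]^2+16\pi_2(\nabla_\mu\nabla_\nu\Phi)^2
-64\pi_3\nabla^\mu\Phi\nabla^\nu\Phi\nabla_\mu\nabla_\nu\Phi\\
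&+32(\pi_2^2+\pi_4)(\nabla\Phi)^4 .
\end{align*}

\paragraph{The limit $d_1\to\infty$.}
Take an action satisfying (T), bring it to the pure form of Section 2, and
choose
\begin{equation}\label{3.8}
F_k=L_k,\qquad 2\Lambda=R_1-C .
\end{equation}
The numerical coefficients of $L_k$ are kept at their values for the given
$D_0$ and $C$. In case (I) we have $\pi_l=d_1^{1-l}$. It follows from
(\ref{3.5}) and (\ref{3.7}) that
\begin{equation}\label{3.9}
S_c=S+O(1/d_1)\quad\text{at every order in }\alpha' .
\end{equation}
The estimate holds for the Lagrangians and for the reduced field equations,
uniformly where $\Phi$ and the factors are bounded.

Conversely, take any $F_k$, pure or not, in case (I) with a flat torus. By
(\ref{3.6}) each reduced term is a polynomial in $1/d_1$. So the limit exists
and has the form (\ref{2.1}) with $C=-2\Lambda$. Put it on the circle
(\ref{2.2}). Before the limit this is a reduction of (\ref{3.1}) on a torus of
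dimension $d_1+1$, with logarithmic scale factors
$$
\sigma,\quad-\frac{2\phi+\sigma}{d_1},\ \dots,\ -\frac{2\phi+\sigma}{d_1}.
$$
They are all equal at $\sigma=-2\phi/(d_1+1)$, and a variation of $\sigma$ does
not change their sum. By permutation symmetry the action is stationary in
$\sigma$ at this point. Letting $d_1\to\infty$, we see that the limiting action
is stationary at $\sigma=0$ for all $\chi$. This is (T) with $b=0$.

We have proved the following.

\medskip\noindent
\textbf{Theorem.} \emph{For an action (\ref{2.1}) the following properties are
equivalent:}
\begin{itemize}
\item[(i)] \emph{it satisfies (T);}
\item[(ii)] \emph{it is equivalent to an action with pure $L_k$ for all
$k\ge1$;}
\item[(iii)] \emph{it is equivalent to the limit $d_1\to\infty$ of an MCM
(\ref{3.1}) with the metric (\ref{1.1}) and a flat internal torus.}
\end{itemize}
\emph{They hold for every T-duality invariant action, and so for the tree-level
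bosonic and type II NS-NS actions. When they hold, the torus may be replaced by
a space of constant curvature, with $C=R_1-2\Lambda$.}
\medskip

These properties are a real restriction. For $L_1=(\nabla\Phi)^4$ we have
$j^\mu=4(\nabla\phi)^2\nabla^\mu\phi=O_3$. In (\ref{2.9}) the scalar $f$ has
weight two, so it would be constant by (c). But $\D_\mu j^\mu$ has a nonzero
symbol. This action is therefore not equivalent to any such limit.

\paragraph{A finite number of internal dimensions.}
If $\gamma$ is positive definite, the eigenvalues of $K$ are real and
$\omega+1=\pi_2\ge1/d_1$. So for the metrics (\ref{3.2}) with spacelike extra
dimensions the limit is unavoidable, and the rate in (\ref{3.9}) is the best
possible. With an indefinite $\gamma$ the eigenvalues may be complex, as in
Kasner metrics with complex exponents \cite{Mc}.

Let $w=2k+2$ and define $q_1,\dots,q_w$ by
\begin{equation}\label{3.10}
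\prod_{a=1}^w(1+q_az)=\sum_{l=0}^w\frac{z^l}{l!}.
\end{equation}
The logarithm of the right side is $z+O(z^{w+1})$. Hence $\sum q_a=1$ and
$\sum q_a^l=0$ for $2\le l\le w$. The right side has no real zeros: it exceeds
its derivative by $z^w/w!$, and so is positive at its minimum. The $q_a$ thus
form $k+1$ conjugate pairs. Choose one from each pair, introduce complex
coordinates $z_a$ on $k+1$ two-tori, and put
\begin{equation}\label{3.11}
G=g+\sum_{a=1}^{k+1}{\rm Re}\big(e^{-4q_a\Phi}dz_a^2\big).
\end{equation}
This is a real metric of type (II), in which $K$ multiplies $z_a$ by $q_a$. It
has $\pi_2=\dots=\pi_w=0$. By (\ref{3.5}) and (\ref{3.7}), \emph{the MCM
(\ref{3.8}) with $2k+2$ internal dimensions of signature $(k+1,k+1)$ reproduces
the string action exactly through order $\alpha'^k$.} No smaller matrix has
these traces, since they force $\det(1+zK)$ to contain the term $z^w/w!$.

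For $k=0$ we have $q=(1\pm i)/2$, and with $z_1=y_1+iy_2$
$$
G=g+e^{-2\Phi}\big[\cos2\Phi\,(dy_1^2-dy_2^2)+2\sin2\Phi\,dy_1dy_2\big].
$$
Here (\ref{3.4}) gives $R_{\mu\nu}[G]=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi$ and
$R_{ab}[G]=2K_{ab}\Delta\Phi$. So $G$ is Ricci-flat exactly when $(g,\Phi)$
solves (\ref{2.3}) with $H=C=0$. In the other cases we claim for (\ref{3.11})
only the equality of the actions, not that solutions lift.

We end with the limits of these results. They hold order by order in $\alpha'$
and say nothing about convergence of the series. The heterotic string is not
covered, because its Chern-Simons terms are not local tensors in our sense.
Ramond-Ramond fields and string loops are also left out.

\appendix
\section{Conserved currents}

Let $W$ be a loop-free vector with $n\ge2$ factors of given types and $w$
derivatives, and let $P\cdot[W]=0$. Powers of $C$ play no role and are omitted,
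so $w$ is odd and $w\ge3$. We show that $[W]^\mu=P_\nu[A]^{\mu\nu}$ for a
loop-free antisymmetric $A$. We may treat the $n$ labels as distinct and average
over permutations of like labels at the end. The calculation is of the kind used
for characteristic cohomology \cite{BBH}.

Let $V$ be the complexified tangent space and $\Sy={\rm Sym}\,V$ the algebra of
derivatives. The linearized factors of each type span an $\Sy$-module $M_\Phi$,
$M_R$ or $M_H$. These are the linear expressions invariant under constant shifts
of $\Phi$ and under the gauge transformations of $h$ and $B$. Taking gauge
variations gives the $GL(V)$-equivariant exact sequences
\begin{align}
&0\to M_\Phi\to\Sy\to\mathbb C\to0,\nonumber\\
&0\to M_R\to\Sy\otimes{\rm Sym}^2V\to\Sy\otimes V\to Q\to0,\label{A.1}\\
&0\to M_H\to\Sy\otimes\Lambda^2V\to\Sy\otimes V\to\Sy\to\mathbb C\to0.\nonumber
\end{align}
Here $Q$ is spanned by the diffeomorphism parameter $\xi_\mu$ and by
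$\partial_{[\mu}\xi_{\nu]}$; it has the submodule $\Lambda^2V$ with quotient
$V$.

Number the terms after $M$ by $s=0,1,\dots$. Apart from the extension in $Q$,
each is a direct summand of a \emph{moving} module $\Sy\otimes V^{\otimes a}$,
or of a \emph{frozen} module $V^{\otimes a}$ on which derivatives act as zero.
The pairs $(a,s)$ are
\begin{center}
\begin{tabular}{c|l|l}
 & moving & frozen\\ \hline
$\Phi$ & $(0,0)$ & $(0,1)$\\
$R$ & $(2,0),\ (1,1)$ & $(1,2),\ (2,2)$\\
$H$ & $(2,0),\ (1,1),\ (0,2)$ & $(0,3)$
\end{tabular}
\end{center}

For modules $N_1,\dots,N_n$ let $\K_q$ be the space of $O(V)$-invariants in
$N_1\otimes\dots\otimes N_n\otimes\Lambda^qV$, modulo those with a contraction
inside one $N_i$. Contraction of a free index with $P$ is a differential
$\K_q\to\K_{q-1}$. The construction is exact in each $N_i$, because the sequences
split as representations of $GL(V)$. For $N_i=M_i$ it gives the symbols of
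loop-free antisymmetric tensors, so $[W]$ defines a class in $H_1$.

The tensor product of the sequences (\ref{A.1}) gives a finite exact sequence of
complexes
$$
0\to\K(M_1,\dots,M_n)\to\K^0\to\K^1\to\cdots,
$$
where $\K^s$ collects the terms with $\sum s_i=s$. All maps and differentials
preserve the degree $\nu$, defined as $q$ plus the number of momenta and
polarizations. For $[W]$ we have $\nu=w+2n'+1$, where $n'$ is the number of
factors of types $R$ and $H$. By the long exact homology sequences, it suffices
to show that $H_{1+s}(\K^s)=0$ in this degree for every $s$. It is enough to
check this when each $N_i$ is moving or frozen.

In that case label $i$ carries $a_i$ polarizations and, if it is moving, a
momentum. Introduce an anticommuting variable $\theta_v$ for each of these
vectors $v$, to record that $v$ carries a free index. The complex consists of
polynomials in the cross products and the $\theta_v$, linear in each
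polarization, with the differential
$$
\theta_v\mapsto\sum_j v\cdot p_j .
$$
The sum runs over moving labels other than that of $v$. This is a Koszul complex
of linear forms. Its homology is the polynomial ring modulo these forms,
tensored with the exterior algebra on the kernel of the displayed linear map.
There are four cases.

\emph{At least three moving labels.} The forms belonging to polarizations are
nonzero and involve distinct variables. A relation among the others reads
$\sum_{i<j}(c_i+c_j)\,p_i\cdot p_j=0$, which forces all $c_i=0$. The kernel is
zero, and there is no homology with $q\ge1$.

\emph{Two moving labels.} The kernel is spanned by $\theta_{p_1}-\theta_{p_2}$.
Homology with $q=1+s$ requires $s=0$, so no label is frozen and $n=2$. All cross
products containing a momentum then vanish in homology. A class has only one
momentum, so $w=1$, which is excluded.

\emph{No moving label.} The kernel has dimension $\sum a_i$. By the table this
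is at most $s$, so there is no homology with $q=1+s$.

\emph{One moving label}, say the first. The kernel is spanned by the $1+a_1$
variables $\theta_v$ of this label, so $s\le a_1\le2$. All cross products
containing $p_1$ vanish in homology. A class therefore has at most one momentum
and at most $2n'$ polarizations. Comparing degrees gives
$w+2n'+1\le(1+s)+1+2n'$, that is $w\le1+s$. Hence $w=3$ and $s=a_1=2$, and the
frozen labels are one $R$ or two $\Phi$. Since $w=3$, the first label is $H$.
The only loop-free vectors with these factors and three derivatives are
$$
R^{\mu\nu\rho\sigma}H_{\nu\rho\sigma},\qquad
H^{\mu\nu\rho}\nabla_\nu\Phi\nabla_\rho\Phi ,
$$
and both vanish identically.

Thus either $W=0$ or the class of $[W]$ is trivial, as required.

\begin{thebibliography}{99}
\bibitem{Z} A.~Zhuk, \emph{On relation between string theory and
multidimensional cosmology}, arXiv preprint (November 1996).
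\bibitem{EGT} J.~Soda, Prog. Theor. Phys. {\bf 89} (1993) 1303;
R.~Emparan, D.~Grumiller and K.~Tanabe, arXiv:1303.1995;
Y.~Chen and J.~Maldacena, arXiv:2106.02169.
\bibitem{Case} G.~Perelman, arXiv:math/0211159; J.~S.~Case, arXiv:1011.2723.
\bibitem{CGK} C.~Charmousis, B.~Gout\'eraux and E.~Kiritsis, arXiv:1206.1499.
\bibitem{Y} S.~Ying, arXiv:2407.18179.
\bibitem{HZ} O.~Hohm and B.~Zwiebach, arXiv:1510.00005 and arXiv:1905.06963.
\bibitem{HT} G.~T.~Horowitz and A.~A.~Tseytlin, arXiv:hep-th/9406067;
A.~A.~Tseytlin, arXiv:hep-th/9407099.
\bibitem{Ba} W.~H.~Baron, arXiv:2201.00030.
\bibitem{GR} M.~R.~Garousi and H.~Razaghian, arXiv:1905.10800.
\bibitem{MT} R.~R.~Metsaev and A.~A.~Tseytlin, Nucl. Phys. {\bf B293} (1987)
385.
\bibitem{GG} H.~Gholian and M.~R.~Garousi, arXiv:2311.05207.
\bibitem{G} M.~R.~Garousi, arXiv:2012.15091.
\bibitem{DL} M.~David and J.~T.~Liu, arXiv:2108.04370.
\bibitem{Sen} A.~Sen, Phys. Lett. {\bf B271} (1991) 295;
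O.~Hohm, A.~Sen and B.~Zwiebach, arXiv:1411.5696.
\bibitem{KM} N.~Kaloper and K.~A.~Meissner, arXiv:hep-th/9705193;
H.~Razaghian and M.~R.~Garousi, arXiv:1709.01291;
M.~R.~Garousi, arXiv:2011.02753.
\bibitem{ABP} H.~Weyl, \emph{The Classical Groups} (Princeton, 1939);
M.~Atiyah, R.~Bott and V.~K.~Patodi, Invent. Math. {\bf 19} (1973) 279.
\bibitem{BBH} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, arXiv:1706.08520;
G.~Barnich, F.~Brandt and M.~Henneaux, arXiv:hep-th/0002245.
\bibitem{Mc} C.~B.~G.~McIntosh, Gen. Rel. Grav. {\bf 24} (1992) 757.
\end{thebibliography}
\end{document}
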